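\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\ind{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title[Range and survival probability in random scenery]
{Exact asymptotics for the range and the survival probability of random walks in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Range; first return time; random walk in random scenery; local time; stable process}

\begin{abstract}
We find the exact asymptotics of the range and of the tail of the first return time of an
integer valued random walk in random scenery, for every index $\alpha\in(0,2]$ of the walk and
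every index $\beta\in[1,2]$ of the scenery. For $\beta>1$ the normalized range converges to the
measure of the set where the local time of the limit process is positive. This set almost
surely fills the interval between the infimum and the supremum if and only if $\beta=2$, which
answers a question of Guillotin-Plantard and P\`ene. For $\beta=1$ the range is equivalent to
an explicit multiple of $n/\log n$. We deduce the survival probability in the
Matheron--de Marsily model with general integer velocities.
\end{abstract}

\maketitle

\section{Results for random walks in random scenery}

A random walk in random scenery (RWRS) adds up the values that a random walk reads in an
independent random medium. It describes the displacement of a particle in a layered flow
\cite{MdM}, and its mathematical study goes back to Kesten and Spitzer \cite{KS} and Borodin
\cite{Bor}. We work in the setting of Guillotin-Plantard and P\`ene \cite{GP}.

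The scenery $(\xi_y)_{y\in\ZZ}$ and the steps $(X_k)_{k\ge1}$ are two independent i.i.d.\
sequences of integers. We put $S_0=Z_0=0$ and
$$S_n:=X_1+\dots+X_n,\qquad Z_n:=\sum_{k=1}^n\xi_{S_k}=\sum_yN_n(y)\xi_y,$$
where $N_n(y):=\#\{1\le k\le n:S_k=y\}$. We assume that $n^{-1/\beta}(\xi_1+\dots+\xi_n)$
converges in law to the strictly stable law $\mathcal S_\beta$ with characteristic function
$$\exp\big(-|\theta|^\beta(A_1+iA_2\,\mathrm{sgn}\,\theta)\big),\qquad A_1>0,\quad\beta\in(0,2].$$
We also assume that $n^{-1/\alpha}S_n$ converges in law to a nondegenerate strictly stable law
of index $\alpha\in(0,2]$, symmetric if $\alpha=1$, and that the support of $X_1$ generates
$\ZZ$. Let $(U(y))_{y\in\RR}$ and $(Y_t)_{t\ge0}$ be independent L\'evy processes attached to
the limit laws of the scenery and of the walk. Set
$$\chi:=\frac1{\max(\alpha,1)},\qquad\delta:=1-\chi+\frac\chi\beta,\qquad
a_n:=\begin{cases}n^\delta&\text{if }\alpha\ne1,\\
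n^{\delta}(\log n)^{1-1/\beta}&\text{if }\alpha=1.\end{cases}$$
For $\beta>1$, the process $(Z_{\lfloor nt\rfloor}/a_n)_t$ converges in law, for the
$M_1$-topology, to a $\delta$-self-similar process $\Delta$ with stationary increments
(\cite{KS,CGP}; see the summary in \cite[Section 1]{GP}). If $\alpha\le1$, then $\Delta$ is a
positive multiple of $U$. If $\alpha>1$, it is the continuous Kesten--Spitzer process
$\Delta_t=\int L_t(y)\,dU(y)$, where $L$ is the local time of $Y$.

We study the range and the first return time,
$$\cR_n:=\#\{Z_0,\dots,Z_n\},\qquad T_0:=\inf\{n\ge1:Z_n=0\}.$$
For $\beta<1$ the process $Z$ is transient and $\cR_n/n\to\PP(T_0=\infty)$ almost surely
\cite[Remark 1]{GP}. For $\beta>1$, \cite{GP} gives two-sided bounds of order $a_n$ for
$\EE[\cR_n]$ and of order $a_n/n$ for $\PP(T_0>n)$. Limits are obtained there when
$\xi_0\in\{-1,0,1\}$, in which case the visited sites form an interval. That method was
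extended to processes with stationary increments by Aurzada, Guillotin-Plantard and P\`ene
\cite{AGP}. For a general scenery, it is asked in \cite{GP} whether
\begin{equation}\label{question}
\lim_{n\to\infty}\frac{\EE[\cR_n]}{a_n}=\EE\Big[\sup_{[0,1]}\Delta-\inf_{[0,1]}\Delta\Big].
\end{equation}
The case $\beta=1$ is not treated in \cite{GP}.

Let $h$ be the greatest common divisor of the support of $\xi_0$, so that $Z$ lives on $h\ZZ$.
We write $|\cdot|$ for Lebesgue measure. For $\beta>1$, the occupation measure of
$(\Delta_t)_{t\in[0,1]}$ has a density $\cL$ (see \cite{Xiao,CGPS2}, or Section~\ref{sec:lower}
below). We put
$$\Lambda:=\{x\in\RR:\cL(x)>0\}.$$

\begin{thm}\label{thm1}
Let $\alpha\in(0,2]$ and $\beta\in(1,2]$. Then $\cR_n/a_n$ converges in law to $|\Lambda|/h$.
All its moments converge to those of $|\Lambda|/h$, which are positive and finite, and
\begin{equation}\label{tail1}
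\lim_{n\to\infty}\frac n{a_n}\PP(T_0>n)=\frac\delta h\,\EE|\Lambda|.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $\beta=2$, then $|\Lambda|=\sup_{[0,1]}\Delta-\inf_{[0,1]}\Delta$ almost surely;
\item[(ii)] if $\beta<2$, then $\EE|\Lambda|<\EE[\sup_{[0,1]}\Delta-\inf_{[0,1]}\Delta]$.
\end{itemize}
\end{thm}

Thus the limit in \eqref{question} always exists, and \eqref{question} holds if and only if
$\beta=2$ and $h=1$. For ordinary stable random walks of index larger than $1$, Le Gall and
Rosen \cite{LGR} showed that the limit is the measure of the image of the limit process. By
(ii), the analogous statement is false for RWRS when $\alpha>1$ and $\beta<2$: the process
$\Delta$ is then continuous, so its image is the whole interval. Informally, one large value of
the scenery, visited many times, carries $Z$ over a long distance while skipping most sites.

Our second result settles the critical index, where the answer does not depend on the walk.

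\begin{thm}\label{thm2}
Let $\alpha\in(0,2]$ and $\beta=1$, and put $\kappa:=\pi(A_1^2+A_2^2)/(hA_1)$. Then
$$\lim_{n\to\infty}(\log n)\,\PP(T_0>n)=\kappa,$$
and $(\log n)\cR_n/n\to\kappa$ in $L^q$ for every finite $q$.
\end{thm}

This is the analogue of the Dvoretzky--Erd\H os estimate for planar walks \cite{DE}. Together
with the transient case, the two theorems cover all $(\alpha,\beta)\in(0,2]^2$.

\section{Results for a two-dimensional random walk with random layer velocities}

In the model of Matheron and de Marsily \cite{MdM}, each horizontal line of $\ZZ^2$ carries its
own velocity. Fix $p\in(0,1)$ and give velocity $\xi_y$ to the line of height $y$, with $\xi$
as above. The particle $M=(M^{(1)},M^{(2)})$ starts at the origin. From $(x,y)$ it moves to
$(x+\xi_y,y)$ with probability $p$, and to each of $(x,y\pm1)$ with probability $(1-p)/2$.
Under the annealed law $\PP$, consider
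$$\cR^{(1)}_n:=\#\{M^{(1)}_0,\dots,M^{(1)}_n\},\qquad T^{(1)}_0:=\inf\{n\ge1:M^{(1)}_n=0\}.$$
Redner \cite{Red} and Majumdar \cite{Maj} predicted that the survival probability
$\PP(T_0^{(1)}>n)$ decays like $n^{-1/4}$. This is proved in \cite{GP} for velocities $\pm1$.
Let $\Delta^{(0)}$ and $\Lambda^{(0)}$ denote $\Delta$ and $\Lambda$ when $Y$ is a standard
Brownian motion.

\begin{prop}[Survival probability with general velocities]\label{propMdM}
If $\beta\in(1,2]$, put $\delta=\frac12+\frac1{2\beta}$ and $K_p:=p(1-p)^{\delta-1}$. Then
$\cR_n^{(1)}/n^\delta$ converges to $K_p|\Lambda^{(0)}|/h$ in law and with all moments, and
$$\lim_{n\to\infty}n^{1-\delta}\,\PP(T_0^{(1)}>n)=\frac{\delta K_p}h\,\EE|\Lambda^{(0)}|.$$
In particular, for all centered integer velocities with finite nonzero variance,
$$\lim_{n\to\infty}n^{1/4}\,\PP(T_0^{(1)}>n)
=\frac{3p}{2h(1-p)^{1/4}}\,\EE\Big[\sup_{[0,1]}\Delta^{(0)}\Big].$$
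If $\beta=1$, then $(\log n)\PP(T_0^{(1)}>n)\to p\kappa$, and $(\log n)\cR_n^{(1)}/n\to p\kappa$
in $L^q$ for every finite $q$.
\end{prop}

\begin{rk}
As in \cite{GP}, survival means avoiding the line $x=0$. For general velocities this differs
from staying on one side of it, an event studied in \cite{AGP} and not considered here. We do
not compute the numerical value of $\EE|\Lambda|$.
\end{rk}

\section{Proofs}

We start from an identity used in \cite{GP,AGP}. For $k\ge m$ let
$B_k^m:=\{Z_k\notin\{Z_{k-m},\dots,Z_{k-1}\}\}$. Count the visited sites by their last visit,
and then by their first visit. Since $Z$ has stationary increments, this gives
\begin{equation}\label{identity}
\EE[\cR_n]=\sum_{k=0}^n\PP(T_0>k),\qquad\PP(B_k^m)=\PP(T_0>m).
\end{equation}
By the monotone density theorem, \eqref{tail1} therefore follows from the convergence of
$\EE[\cR_n]/a_n$.

Dividing the scenery by $h$, we assume from now on that $h=1$. Let $d$ be the largest integer
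such that $\xi_0$ is almost surely constant modulo $d$. This constant $b_0$ is coprime to $d$.
The letters $c,C$ denote positive constants that may change from line to line. For a set of
times $I$ we write $S(I):=\{S_k:k\in I\}$, $N_I(y):=\#\{k\in I:S_k=y\}$ and
$V_I:=\sum_yN_I(y)^2$, with $V_n:=V_{[1,n]}$. We use the following known facts.

\emph{Local limit theorem} (\cite[Theorems 1 and 2]{CGPS1} for $\alpha\neq1$, \cite{CGP} for
$\alpha=1$). Let $f$ be the continuous density of $\Delta_1$, or of $\mathcal S_1$ if
$\beta=1$. Then
\begin{equation}\label{LLT}
a_n\PP(Z_n=0)=d\,f(0)\ind_{\{d\mid n\}}+o(1).
\end{equation}
For $\alpha>1$, it is also shown in \cite[Section 2.1]{CGPS1} that $\sup_yL_1(y)$ has all
moments and that $(\int L_1^\beta)^{-1/\beta}$ is integrable.

\emph{Maximal inequality} \cite{NW}. Partial sums $W_k$ of centered associated variables satisfy
\begin{equation}\label{max}
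\EE\max_{k\le n}|W_k|^s\le C_s\EE|W_n|^s,\qquad s>1.
\end{equation}
As observed in \cite{GP}, this applies to $\sum_yc_k(y)\eta_y$ when the $\eta_y$ are
independent and centered and the deterministic coefficients $c_k(y)\ge0$ are nondecreasing in
$k$. By approximation it applies to $\int c_k\,dU$ when $\beta>1$. In particular
$\sup_{[0,1]}|\Delta|$ is integrable, and has all moments if $\beta=2$.

\emph{Rosenthal's inequalities} \cite{Bur}. Let $q\ge2$. For martingale differences $w_i$,
$$\EE\Big|\sum w_i\Big|^q\le C_q\,\EE\Big(\sum\EE[w_i^2|\cF_{i-1}]\Big)^{q/2}+C_q\sum\EE|w_i|^q.$$
For nonnegative adapted $w_i$ the same holds with $\EE(\sum\EE[w_i|\cF_{i-1}])^q$ as the first
term on the right.

\emph{Estimates for $S$.} We have
\begin{equation}\label{walk0}
\sup_y\PP(S_n=y)\le Cn^{-1/\alpha},\qquad\PP\Big(\max_{k\le n}|S_k|>xn^{1/\alpha}\Big)\le Cx^{-\alpha}.
\end{equation}
The Green function $G_n:=\sum_{k=0}^n\PP(S_k=0)$ has order $n^{1-\chi}$ if $\alpha\ne1$ and
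$\log n$ if $\alpha=1$. Let $\tau$ be the first return time of $S$ to $0$. For integers $q\ge1$,
\begin{equation}\label{walk}
\begin{gathered}
\PP(\tau>n)\le1/G_n,\qquad\|\#S([1,n])\|_q\le C_qn^\chi,\\
\EE\sum_yN_n(y)^q\le C_qnG_n^{q-1},\qquad\|V_n\|_q\le C_qnG_n.
\end{gathered}
\end{equation}
The first bound is the last exit decomposition. The second follows from it and from
$\EE[\#S([1,n])^q]\le q!\,\EE[\#S([1,n])]^q$. For the last two, write
$\sum_yN_n(y)^q=\sum_{k=1}^nN_n(S_k)^{q-1}$ and note that $\|N_n(S_k)\|_q\le C_qG_n$ by the
Markov property.

We assume $\beta>1$ in Sections \ref{sec:moments}--\ref{sec:end}, and $\beta=1$ in Sections
\ref{sec:cond}--\ref{sec:crit}.

\subsection{Moments of the range}\label{sec:moments}

The range has moments of all orders on the scale $a_n$, even when $Z_n$ does not.

\begin{lem}\label{lemmom}
For every $q\ge1$, $\|\cR_n\|_q=O(a_n)$.
\end{lem}

\begin{proof}
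Let $q\ge2$ be an integer and let $n$ be large. Put $\rho:=n/G_n$ and $b:=\rho^{1/\beta}$, so
that $a_n$ has order $bG_n$. Let $\mathcal B:=\{y:|\xi_y|>b\}$. Since $\EE\xi_0=0$ and
$\PP(|\xi_0|>t)\le Ct^{-\beta}$ (with $\EE\xi_0^2<\infty$ if $\beta=2$), we have
$\PP(y\in\mathcal B)\le C/\rho$. Also, given $\mathcal G:=\sigma(S,\mathcal B)$, the variables
$\xi_y$, $y\notin\mathcal B$, are i.i.d., with mean $O(b/\rho)$ and $s$-th absolute moment
$O(b^s/\rho)$ for $s\ge2$.

Let $\sigma_0:=0$, let $\sigma_1<\sigma_2<\dots$ be the positive times at which $S$ is in
$\mathcal B$, and let $\nu:=\sum_{y\in\mathcal B}N_n(y)$. Rosenthal's inequality given $S$,
together with \eqref{walk}, yields $\|\nu\|_q\le CG_n$. With
$I_i:=(\sigma_i,\sigma_{i+1})\cap[1,n]$ we have
$$\cR_n\le\nu+1+2F,\qquad F:=\sum_{i=0}^\nu\max_{k\in I_i}|Z_k-Z_{\sigma_i}|,$$
an empty maximum being $0$. Given $\mathcal G$, the variable $F$ depends only on
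$(\xi_y)_{y\notin\mathcal B}$, and it is $N_n(y)$-Lipschitz in $\xi_y$. Reveal these variables
one at a time and apply Rosenthal's inequality:
$$\EE\big|F-\EE[F|\mathcal G]\big|^q
\le C\,\EE\Big[\Big(\frac{b^2V_n}\rho\Big)^{q/2}+\frac{b^q}\rho\sum_yN_n(y)^q\Big]\le C(bG_n)^q.$$
Put $g_i:=V_{I_i}^{1/2}$. Centering the scenery and using \eqref{max} with $s=2$, we get
$$\EE[F|\mathcal G]\le CbG_n+Cb\rho^{-1/2}\sum_{i=0}^\nu g_i.$$
It remains to prove that $\|\sum_{i\le\nu}g_i\|_q\le C(nG_n)^{1/2}$.

The term $g_0\le V_n^{1/2}$ is covered by \eqref{walk}. For $i\ge1$, the interval $I_i$ ends
before the walk returns to $S_{\sigma_i}$. So, given $\mathcal B$ and the walk up to time
$\sigma_i\le n$, the variable $g_i$ is stochastically dominated by
$$g:=V_{[1,\tau)\cap[1,n]}^{1/2}\le\sum_{\ell=2^j\le n}\ind_{\{\tau>\ell\}}V_{[\ell,2\ell)}^{1/2}.$$
The two factors in each term are independent. Hence, for $s\in\{1,q\}$,
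$$\|g\|_s\le C\sum_{\ell=2^j\le n}G_\ell^{-1/s}(\ell G_\ell)^{1/2}\le CG_n^{-1/s}(nG_n)^{1/2},$$
because the summand is comparable to a regularly varying function of positive index.
Rosenthal's inequality now gives
$$\EE\Big(\sum_{i=1}^\nu g_i\Big)^q\le C\,\EE[\nu^q]\,\EE[g]^q+C\,\EE[\nu]\,\EE[g^q]
\le C(nG_n)^{q/2}.\qedhere$$
\end{proof}

\subsection{The lower bound}\label{sec:lower}

By Skorokhod's representation theorem, we may use one copy of $Z$ for each $n$ and assume that
$(Z_{\lfloor nt\rfloor}/a_n)_{t\in[0,1]}\to\Delta$ almost surely for the $M_1$-topology. For a
compact time interval $J$ put
$$\Lambda_n(J):=\{x:\lfloor a_nx\rfloor=Z_{\lfloor nt\rfloor}\text{ for some }t\in J\},\qquad
K(J):=\big[\inf_J\Delta,\sup_J\Delta\big].$$
The set $\Lambda_n:=\Lambda_n([0,1])$ has measure $\cR_n/a_n$.

The characteristic function of $\Delta_1$ is integrable. For $\alpha>1$ this is because its
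modulus is at most $\EE\exp(-A_1|\theta|^\beta\int L_1^\beta)$. Since $\delta<1$, Berman's
Fourier argument \cite{Berman} shows that $\cL$ exists and that
\begin{equation}\label{energy}
\EE\int\cL^2=\frac1{2\pi}\int_\RR\EE\Big|\int_0^1e^{i\theta\Delta_t}dt\Big|^2d\theta
=2f(0)\int_0^1(1-t)t^{-\delta}dt.
\end{equation}
Let $\Lambda(J)$ be the set where the occupation density of $(\Delta_t)_{t\in J}$ is positive.
Up to null sets, $\Lambda(J)$ increases with $J$ and is contained in $K(J)$. If $|J|>0$, then
$|\Lambda(J)|>0$ almost surely.

\begin{lem}\label{lemlow}
$\EE|\Lambda\setminus\Lambda_n|\to0$.
\end{lem}

\begin{proof}
Let $\cL_n(x):=\frac{a_n}n\#\{0\le k\le n:Z_k=\lfloor a_nx\rfloor\}$. By \eqref{LLT} and
\eqref{energy},
$$\EE\int\cL_n^2=\frac{a_n}{n^2}\sum_{0\le j,k\le n}\PP(Z_{|k-j|}=0)\longrightarrow\EE\int\cL^2.$$
If $\varphi$ is continuous with compact support, then $\int\varphi\cL_n\to\int\varphi\cL$
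almost surely and boundedly. So $\cL_n\to\cL$ weakly in $L^2(\PP\otimes dx)$. Since the norms
converge, the convergence is strong. Finally, for $\eta>0$,
$$\EE|\Lambda\setminus\Lambda_n|\le\EE|\{0<\cL\le\eta\}|+\eta^{-2}\,\EE\int(\cL_n-\cL)^2.$$
Let $n\to\infty$ and then $\eta\to0$, recalling that $\EE|\Lambda|\le\EE|K([0,1])|<\infty$.
\end{proof}

\subsection{A covering estimate}

For the upper bound, we show that a short piece of trajectory is very likely to lie in a small
interval where $\Lambda$ has density bounded below. The probability of failure must beat the
exponent $1-\delta$, because $1/r$ pieces of duration $r$ have total range of order
$r^{\delta-1}$.

\begin{lem}\label{lemscales}
Let $\alpha>1$. There exist $\gamma>1-\delta$, $\lambda>1$ and $\eps>0$ such that, for all $k\ge0$,
$$p_k:=\PP\big(|\Lambda([0,\lambda^j])|<\eps|K([0,\lambda^j])|\text{ for all }1\le j\le k\big)
\le\lambda^{-\gamma k}.$$
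\end{lem}

\begin{proof}
Fix $s\in(1,\min(\alpha,\beta))$. Since $1-\delta\le1/(2\alpha)$, we can choose
$1-\delta<\gamma<\gamma'<s/(2\alpha)$. Let $\lambda\ge6$, to be fixed below, and put
$\omega:=\lambda^{-\gamma'}$. Set $t_0:=0$, $t_k:=\lambda^k$ for $k\ge1$, and
$$\rho_k:=\sup_{t\le t_k}|Y_t|,\qquad m_k:=\sup_{t_{k-1}\le t\le t_k}|Y_t-Y_{t_{k-1}}|,\qquad
D_k:=\{y:\rho_{k-1}<|y|\le\rho_k\}.$$
Then $\rho_k-\rho_{k-1}\le m_k$. Take independent copies $U^{(j)}$ of $U$, independent of $Y$,
and realize $\Delta$ as
$$\Delta_t=\sum_{j\ge1}\Delta^{(j)}_t,\qquad\Delta_t^{(j)}:=\int_{D_j}L_t\,dU^{(j)}.$$
For $t\le t_k$ only the terms $j\le k$ are present. So the event
$E_k:=\{|\Lambda([0,t_k])|<\eps|K([0,t_k])|\}$ belongs to
$\cF_k:=\sigma((Y_t)_{t\le t_k},U^{(1)},\dots,U^{(k)})$. We distinguish three ways in which it
can occur.

\emph{1. The walk finds no new scenery.} Let $w_k:=(t_k/\lambda)^{1/\alpha}$, and let $F_k$ be
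the event that $|Y_{it_k/3}|\le\rho_{k-1}+w_k$ for both $i=1,2$. Since $Y_1$ has a bounded density,
$$\PP(F_k|\cF_{k-1})\le\min\Big(1,C\frac{\rho_{k-1}+w_k}{t_k^{1/\alpha}}\Big)^2
\le C\lambda^{-s/\alpha}+C\sum_{j<k}(k-j)^{2s}\frac{m_j^s}{t_k^{s/\alpha}}.$$
Here we used $s<2$ and $\rho_{k-1}\le2\max_{j<k}(k-j)^2m_j$. Moreover
$\EE[m_j^s|\cF_{j-1}]\le Ct_j^{s/\alpha}$, and these constants do not depend on $\lambda$. As
$2\gamma'<s/\alpha$, for large $\lambda$ the first term is at most $\omega$, and the term of
index $j$ has conditional mean at most $\omega^{2(k-j)}\le\omega^{k-j+1}$ given $\cF_{j-1}$. Thus
\begin{equation}\label{fresh}
\PP(E_1\cap\dots\cap E_{k-1}\cap F_k)\le\sum_{j=1}^k\omega^{k-j+1}p_{j-1}.
\end{equation}
We fix such a $\lambda$, which also satisfies $4\omega\le\lambda^{-\gamma}$.

\emph{2. The oscillation is large.} For $j\le k$ let
$$O_{j,k}:=\Big\{\sup_{t\le t_k,\,t\in\mathbb Q}|\Delta^{(j)}_t|>Bt_k^\delta(k-j+1)^{-2}\Big\}.$$
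Since $L_{t_{j-1}}$ vanishes on $D_j$, inequality \eqref{max} bounds the $s$-th moment of this
supremum, given $Y$ and $\cF_{j-1}$, by
$$C\Big(\int_{D_j}L_{t_k}^\beta\Big)^{s/\beta}\le Cm_j^{s/\beta}\sup_y\big(L_{t_k}(y)-L_{t_{j-1}}(y)\big)^s.$$
The right side is independent of $\cF_{j-1}$. By H\"older's inequality and scaling, its mean is
at most $Ct_j^{s/(\alpha\beta)}t_k^{s(1-1/\alpha)}$. Since $s/(\alpha\beta)>\gamma'$, we can
fix $B$ so large that, for all $j\le k$,
\begin{equation}\label{osc}
\PP(O_{j,k}|\cF_{j-1})\le CB^{-s}(k-j+1)^{2s}\lambda^{-(k-j)s/(\alpha\beta)}\le\omega^{k-j+1}.
\end{equation}
Outside $\bigcup_{j\le k}O_{j,k}$ we have $|K([0,t_k])|\le4Bt_k^\delta$.

\emph{3. New scenery produces a small set.} Let
$F'_k:=F_k^c\cap\{|\Lambda([0,t_k])|<4B\eps t_k^\delta\}$. For $r<1/3$ and $i=1,2$ put
$J_i:=[it_k/3,it_k/3+rt_k]$. On $F_k^c$ there is an $i$ such that either $Y$ moves by more than
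$w_k$ from its initial position during $J_i$, or it stays outside $[-\rho_{k-1},\rho_{k-1}]$
during $J_i$. In the second case, the increments of $\Delta$ on $J_i$ are those of
$\int L_t\,dU^{(k)}$. The latter are independent of $\cF_{k-1}$ and have the law of the
increments of $\Delta$. Hence
\begin{equation}\label{thin}
\PP(F_k'|\cF_{k-1})\le2\PP\Big(\sup_{t\le r}|Y_t|>\lambda^{-1/\alpha}\Big)
+2\PP\big(|\Lambda([0,r])|<4B\eps\big)\le\omega,
\end{equation}
if we choose first $r$ and then $\eps$ small enough.

Now $E_k\subset F_k\cup F_k'\cup\bigcup_{j\le k}O_{j,k}$. So \eqref{fresh}, \eqref{osc} and
\eqref{thin} give $p_k\le3\sum_{j=1}^k\omega^{k-j+1}p_{j-1}$. Since $p_0=1$, induction yields
$p_k\le(4\omega)^k$.
\end{proof}

\begin{lem}\label{lemcover}
Let $\alpha\in(0,2]$. There exist $\gamma>1-\delta$ and random open sets $\mathcal O_\eta$,
$\eta\in(0,1)$, such that $\EE|\mathcal O_\eta\setminus\Lambda|\to0$ as $\eta\to0$, and
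$$\PP(K(J)\not\subset\mathcal O_\eta)\le C_\eta|J|^\gamma$$
for every compact interval $J\subset[0,1-\eta]$ of positive length.
\end{lem}

\begin{proof}
Suppose that $\alpha>1$, and let $\varpi$ be the modulus of continuity of $\Delta$ on $[0,1]$.
Let $\mathcal O_\eta$ be the union of the open intervals $Q$ with rational endpoints such that
$|Q|\le2\varpi(\eta)$ and $|\Lambda\cap Q|\ge\eps|Q|/2$. These sets decrease as
$\eta\downarrow0$ and have measure at most $5|K([0,1])|$. By Lebesgue's density theorem, their
intersection is contained in $\Lambda$ up to a null set. Dominated convergence gives the first claim.

Let $J=[t,t+r]$. If $K(J)\not\subset\mathcal O_\eta$, then $|\Lambda(J')|<\eps|K(J')|$ for
every $J'=[t,t+r\lambda^j]$ with $j\ge1$ and $r\lambda^j\le\eta$. By stationarity of the
increments, scaling and Lemma \ref{lemscales}, this has probability at most $(\lambda r/\eta)^\gamma$.

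If $\alpha\le1$, then $\Delta$ is a stable L\'evy process of index $\beta>1$. Let
$\mathcal O_\eta$ be the open $\eta$-neighborhood of $\Delta([0,1])$. Since
$\PP(|K(J)|\ge\eta)\le C\eta^{-\beta}|J|$, the second claim holds with $\gamma=1$. For each
$x$, the local time at $x$ is almost surely positive immediately after the hitting time of $x$
\cite[Chapter V]{Bertoin}. So $|\Delta([0,1])\setminus\Lambda|=0$ by Fubini's theorem. Taking
the closure of $\Delta([0,1])$ adds only countably many points, and the first claim follows by
dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:end}

Choose $q$ with $\gamma(1-1/q)>1-\delta$. For a fixed interval $J$, Lemma \ref{lemmom} and
stationarity give
\begin{equation}\label{block}
\limsup_{n\to\infty}\big\|\,|\Lambda_n(J)|\,\big\|_q\le C|J|^\delta.
\end{equation}
Almost surely $\Delta$ is continuous at the endpoints of $J$. So the $M_1$-convergence implies
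the convergence of the supremum and of the infimum over $J$. With \eqref{block}, this gives
$\EE|\Lambda_n(J)\setminus K(J)|\to0$.

Cut $[0,1-\eta]$ into intervals $J_i$ of equal length $r$. Then
$$|\Lambda_n\setminus\Lambda|\le|\mathcal O_\eta\setminus\Lambda|+|\Lambda_n([1-\eta,1])|
+\sum_i\Big(|\Lambda_n(J_i)\setminus K(J_i)|+|\Lambda_n(J_i)|\ind_{\{K(J_i)\not\subset\mathcal O_\eta\}}\Big).$$
H\"older's inequality and Lemma \ref{lemcover} yield
$$\limsup_{n\to\infty}\EE|\Lambda_n\setminus\Lambda|
\le\EE|\mathcal O_\eta\setminus\Lambda|+C\eta^\delta+C_\eta r^{-1+\delta+\gamma(1-1/q)}.$$
Let $r\to0$ and then $\eta\to0$. Together with Lemma \ref{lemlow}, this shows that
$|\Lambda_n|\to|\Lambda|$ in $L^1$. By Lemma \ref{lemmom}, all moments of $|\Lambda|$ are
finite and the convergence holds in every $L^q$, $q<\infty$. As noted above, \eqref{tail1} follows.

If $\beta=2$, then $\|\,|K(J)|\,\|_q=C|J|^\delta$ with $C<\infty$. Also, by continuity,
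$K([0,1])$ is the union of the $K(J_i)$ and of $K([1-\eta,1])$. The same computation with $K$
in place of $\Lambda_n$ gives $\EE|K([0,1])\setminus\Lambda|=0$, which is (i).

If $\beta<2$, then $\EE[|K([0,1])|^2]\ge\EE[\Delta_1^2]=\infty$, whereas
$\EE[|\Lambda|^2]<\infty$. So the inequality $|\Lambda|\le|K([0,1])|$ is strict with positive
probability, which gives (ii).\qed

\subsection{Conditional estimates for $\beta=1$}\label{sec:cond}

Now $a_n=n$ and $f(0)=1/\kappa$. Since $Z$ is not a Markov chain, the renewal argument of
\cite{DE} is not available. We rely on conditional local limit estimates, as is done for the
Lorentz process in \cite{DSV}. An event is called \emph{negligible} if its probability is
$O(n^{-q})$ for every $q$. By \eqref{walk}, for each $\zeta>0$, outside a negligible event,
\begin{equation}\label{typical}
\max_yN_n(y)\le n^{1-\chi+\zeta},\qquad\#S([1,n])\le n^{\chi+\zeta}.
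\end{equation}

\begin{lem}\label{lemdec}
Fix $r\ge1$ and $\zeta>0$. Let $I_1,\dots,I_r$ be intervals of $m$ positive integers, separated
by gaps of length at least $mn^\zeta$. Let $E_i\in\sigma(\xi_{S_k},k\in I_i)$ and
$\Gamma\in\sigma(X_k,k\notin\bigcup_iI_i)$. Then, uniformly,
$$\PP(\Gamma\cap E_1\cap\dots\cap E_r)=\PP(\Gamma)\PP(E_1)\cdots\PP(E_r)+O(n^{-c}).$$
\end{lem}

\begin{proof}
The variable $\PP(E_i|S)$ is a function of $(X_k)_{k\in I_i}$. When the sets $S(I_i)$ are
disjoint, the $E_i$ are independent given $S$. So the error is at most the probability that two
of these sets meet. Put $x:=m^{1/\alpha}n^{\zeta/(2\alpha)}$. If two sets meet, then either one
has diameter larger than $x$, or the increment of $S$ between the two intervals is at most $2x$
in absolute value. By \eqref{walk0} this has probability $O(n^{-c})$.
\end{proof}

Fix two points $v<v'$ of the support of $X_1$, and put $\widehat S(I):=S(I)\cup(S(I)+v)$. For
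$D\subset\ZZ$ write $N_n(D):=\sum_{y\in D}N_n(y)$ and $Z_n(D):=\sum_{y\in D}N_n(y)\xi_y$.

\begin{lem}\label{lemcond}
Fix $\zeta\in(0,1/20]$ and $R\ge1$. Outside a negligible event depending only on $S$, the
following holds simultaneously for all $H\subset\ZZ$ with $\#H\le n^{\chi-2\zeta}$.
\begin{itemize}
\item[(a)] For $D=\ZZ\setminus H$ and $x\equiv b_0N_n(D)\pmod d$,
$$n\,\PP(Z_n(D)=x|S)=d\,f(x/n)+o(1),$$
uniformly in $x$, $H$ and $S$.
\item[(b)] If $I\subset[1,n]$ is an interval of at least $n/R$ integers and
$D\supset\widehat S(I)\setminus H$, then $\sup_x\PP(Z_n(D)=x|S)\le CR/n$, where $C$ depends
only on the law of $\xi_0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi$ be the characteristic function of $\xi_0$ and put
$\Phi(\theta):=\prod_{y\in D}\varphi(\theta N_n(y))$. If $x\equiv b_0N_n(D)\pmod d$, then
$$\PP(Z_n(D)=x|S)=\frac d{2\pi}\int_{-\pi/d}^{\pi/d}e^{-i\theta x}\Phi(\theta)\,d\theta,$$
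and otherwise this probability vanishes. In case (a) we take $I=[1,n]$. Under \eqref{typical}
we have $\max N_n\le n^{0.55}$ and $\#H\cdot\max N_n\le n^{1-\zeta}$, so that
$N_n(D)\ge\#I-n^{1-\zeta}$. For $|\theta|\le n^{-0.6}$ we get, uniformly,
$$\Phi(\theta)=\exp\big(-N_n(D)|\theta|(A_1+iA_2\,\mathrm{sgn}\,\theta+o(1))\big).$$
This part of the integral gives the right sides of (a) and (b). It is therefore enough to show that
\begin{equation}\label{high}
\int_{n^{-0.6}}^{\pi/d}|\Phi(\theta)|\,d\theta=O(n^{-2}).
\end{equation}
We use a variant of the path surgery of \cite{CGPS1}. Let $\langle x\rangle$ be the distance
from $x$ to $\frac{2\pi}d\ZZ$, so that $|\varphi(x)|\le e^{-c\langle x\rangle}$.

Let $W$ be binomial with parameters $(l,1/2)$, let $0<\theta\le\pi/d$, and put
$z:=\min(1,\theta\sqrt l)$. Then
\begin{equation}\label{binom}
\inf_{x\in\RR}\PP(\langle\theta W+x\rangle\ge cz)\ge c.
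\end{equation}
Indeed, let $W'$ be an independent copy of $W$ and $Q:=\langle\theta(W-W')\rangle$. We have
$d^2\EE[Q^2]/2\ge1-\cos^{2l}(d\theta/2)\ge cz^2$ and $\EE[Q^4]\le Cz^4$. The Paley--Zygmund
inequality and the triangle inequality give \eqref{binom}.

Fix $I$ and $\theta\in[n^{-0.6},\pi/d]$. Call $i$ a \emph{switch} if $2i-2$ and $2i$ belong to
$I$ and $\{X_{2i-1},X_{2i}\}=\{v,v'\}$. Condition on the set of switches and on all the other
steps. This determines the number $l_y\le N_n(y)$ of switches with $S_{2i-2}=y$. Outside a
negligible event, $\sum_yl_y\ge cn/R$ and $\max_yl_y\le n^{1-\chi+\zeta}$.

Let $W_y$ count the switches at $y$ whose first step is $v$. The $W_y$ are conditionally
independent and binomial $(l_y,1/2)$. Up to a term fixed by the conditioning, $N_n(y+v)$ equals
$W_y-W_{y+v-v'}$. Reveal the $W_y$ in increasing order of $y$, and call $y$ \emph{good} if
$$\langle\theta N_n(y+v)\rangle\ge c\min(1,\theta\sqrt{l_y}).$$
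By \eqref{binom}, each $y$ is good with conditional probability at least $c$. By Azuma's
inequality, $\sum_{y\text{ good}}l_y\ge cn/R$ except with probability at most
$\exp(-c\sum l_y/\max l_y)$, which is negligible.

For any admissible $H$, removing the sites with $y+v\in H$ lowers this sum by at most
$n^{1-\zeta}$. Also $\min(1,\theta\sqrt{l_y})\ge l_yn^{-7/8}$. Hence, outside an event
$\mathcal N(I,\theta)$ that is negligible uniformly in $(I,\theta)$, we have
$|\Phi(\theta)|\le\exp(-cn^{1/8}/R)$ for all admissible $H$ and $D$. There are at most $n^2$
intervals $I$. By Fubini's theorem and Markov's inequality, outside a negligible event, the set
of $\theta$ for which some $\mathcal N(I,\theta)$ occurs has measure at most $n^{-2}$. This
proves \eqref{high}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec:crit}

Put $u(s):=\PP(T_0>e^s)$. The Cauchy--Schwarz argument of \cite{GP} and \eqref{LLT} give
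$$\EE[\cR_n]\ge n^2\Big/\sum_{0\le j,k\le n}\PP(Z_j=Z_k)\ge\frac{cn}{\log n}.$$
By \eqref{identity}, $\EE[\cR_n]\le1+\sqrt n+n\PP(T_0>\sqrt n)$. Therefore, for large $s$,
\begin{equation}\label{apriori}
u(s)\ge c/s.
\end{equation}
The next lemma is an approximate form of the equation $u'=-f(0)u^2$.

\begin{lem}\label{lemode}
Let $\eta\in(0,1)$ and $\eps\in(0,1/4)$. Put
$$s_0:=(1-\eps)s,\quad s_1:=(1-\eps^2)s,\quad s_2:=(1+\eps)s,\quad\mu:=f(0)\,\eps s\,u(s_1)^2.$$
There is a constant $C_\eta$, independent of $\eps$, such that for all large $s$,
\begin{align}
u(s)-u(s_2)&\le(1+\eta)\mu,\label{U}\\
u(s_1)-u(s_2)&\ge\frac{(1-\eta)^2\mu^2}{(1-\eta)\mu+C_\eta\eps^2s^2u(s_0)^3}.\label{L}
\end{align}
\end{lem}

\begin{proof}
Let $n:=\lfloor e^s\rfloor$ and $n_i:=\lfloor e^{s_i}\rfloor$, and take $\zeta>0$ small enough
in terms of $\eps$. All estimates are uniform in $k\in(n,n_2]$. By \eqref{apriori}, errors
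$O(n^{-c})$ are small compared with every power of $u(s)$.

\emph{One return.} Let $F_k:=\{T_0>n_1\}\cap B_k^{n_1}$ and $H:=S([1,n_1])\cup S((k-n_1,k])$.
Given $S$, the event $F_k$ depends only on the scenery in $H$. Outside a negligible event,
$\#H\le k^{\chi-3\zeta}$ and $\max N_k\le k^{1-\chi+\zeta}$. In that case, for $a<1$,
$$\PP\big(|Z_k(H)|>k^{1-\zeta}\,\big|\,S\big)\le k^{\chi-3\zeta-a(\chi-2\zeta)}\EE|\xi_0|^a,$$
which is $O(n^{-c})$ if $a$ is close to $1$. Condition on $S$ and on the scenery in $H$, and
apply Lemma \ref{lemcond}(a) with $x=-Z_k(H)$. The congruence condition reads $d\mid k$. Since
$f$ is bounded and continuous, we obtain for every $\Gamma\in\sigma(S)$
\begin{equation}\label{one}
\PP(\Gamma\cap F_k\cap\{Z_k=0\})
=\frac dk\ind_{\{d\mid k\}}\Big((f(0)+o(1))\PP(\Gamma\cap F_k)+O(n^{-c})\Big).
\end{equation}
By Lemma \ref{lemdec} and \eqref{identity}, $\PP(F_k)\sim u(s_1)^2$. Since
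$\{T_0=k\}\subset F_k\cap\{Z_k=0\}$, summing \eqref{one} over $k$ proves \eqref{U}.

\emph{A separation event.} Call a path $w$ on $[0,1]$ \emph{$R$-separated} if there are a time
$t$ and intervals $J_1,J_2\subset[0,1]$ of length $1/R$ such that
$$\mathrm{dist}\big(w(J_1),w([t,1])\big)\ge1/R,\qquad\mathrm{dist}\big(w(J_2),w([0,t])\big)\ge1/R.$$
A path at Skorokhod distance less than $1/(4R)$ from an $R$-separated path is $2R$-separated.
Almost surely, each of the two extreme values of $Y$ on $[0,1]$ is approached at a single time,
at which $Y$ is continuous. This is clear if $Y$ is monotone. Otherwise it holds because $0$ is
regular for both half-lines \cite[Chapter VI]{Bertoin}. Taking $t$ between these two times, we
see that $Y$ is almost surely $R$-separated for some $R$.

Let $w_k(t):=k^{-1/\alpha}S_{\lfloor kt\rfloor}$, and let $w_k'$ be the same path with its
first and last $n_1$ steps replaced by $0$. By \eqref{walk0},
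$\PP(\sup|w_k-w_k'|>x)=O(n^{-c})$ for each fixed $x>0$. In particular $w_k'$ converges in law
to $Y$. So there is $R$, depending on $\eta$ but not on $\eps$, such that $w_k'$ is
$R$-separated with probability at least $1-\eta/2$ for large $s$. Let $\Gamma_k$ be the event
that $w_k$ is $2R$-separated. Lemma \ref{lemdec}, applied to the event that $w_k'$ is
$R$-separated, gives
$$\PP(\Gamma_k\cap F_k)\ge(1-\eta/2)u(s_1)^2-O(n^{-c}).$$
Let $\mathcal X$ be the number of $k\in(n,n_2]$ for which
$E_k:=\Gamma_k\cap F_k\cap\{Z_k=0\}$ occurs. By \eqref{one}, $\EE[\mathcal X]\ge(1-\eta)\mu$
for large $s$.

\emph{Two returns.} Let $n<j<k\le n_2$. The event $E_j\cap E_k$ is empty unless $k-j>n_1$, and
it is contained in
$$\Gamma_k\cap F\cap\{Z_j=0\}\cap\{Z_k-Z_j=0\},\qquad F:=\{T_0>n_0\}\cap B_j^{n_0}\cap B_k^{n_0}.$$
Given $S$, the event $F$ depends only on the scenery in the set $H'$ visited during three
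intervals of $n_0$ steps. Outside a negligible event, $\#H'\le n_1^{\chi-2\zeta}$, and
Lemma~\ref{lemcond}(b), with $3R$ in place of $R$, applies to both pieces $(0,j]$ and $(j,k]$
of the walk.

On $\Gamma_k$, one of these two pieces contains an interval $I$ of at least $k/(3R)$ integers
such that the other piece does not visit $\widehat S(I)$. Indeed, use $J_1$ if
$j\ge\lfloor kt\rfloor$ and $J_2$ otherwise. Condition first on $S$ and on the scenery outside
$\widehat S(I)\setminus H'$. This determines $F$ and the increment of $Z$ over the other piece,
and Lemma \ref{lemcond}(b) bounds the probability that the increment over the piece containing
$I$ vanishes. Then condition on $S$ and on the scenery in $H'$, and apply the same bound to the
other piece with $D=\ZZ\setminus H'$. Up to a negligible term, we get
$$\PP(E_j\cap E_k)\le\frac{C_\eta\PP(F)}{j(k-j)}.$$
By Lemma \ref{lemdec}, $\PP(F)\sim u(s_0)^3$. Summing over $j\in(n,n_2]$ and
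$k-j\in(n_1,n_2]$ gives
$$\EE[\mathcal X(\mathcal X-1)]\le C_\eta\eps^2s^2u(s_0)^3.$$
Finally $\{\mathcal X\ge1\}\subset\{n_1<T_0\le n_2\}$ and
$\PP(\mathcal X\ge1)\ge\EE[\mathcal X]^2/\EE[\mathcal X^2]$. Since $x\mapsto x^2/(x+y)$ is
increasing for $x,y>0$, this proves \eqref{L}.
\end{proof}

We first deduce that $su(s)$ is bounded. Take $\eta=1/2$, and suppose that $s$ is large and
$$s_2u(s_2)>\max\big(1/\eps,\,s_0u(s_0)\big).$$
Then $u(s_0)\le(1+3\eps)u(s_2)$, so the left side of \eqref{L} is at most $3\eps u(s_2)$. Its
right side is at least
$$c\min\Big(\mu,\frac{\mu^2}{\eps^2s^2u(s_0)^3}\Big)\ge c'u(s_2),$$
with $c'$ independent of $\eps$. This is impossible for a small enough fixed $\eps$. Hence
$s_2u(s_2)\le\max(1/\eps,s_0u(s_0))$ for all large $s$. Iterating, we find that $su(s)$ is
bounded. With \eqref{apriori}, we have $c\le su(s)\le C$ for large $s$.

Now let $\eta$ and $\eps$ be small and arbitrary. Inequality \eqref{U} gives
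$u((1+\eps)s)=u(s)(1+O(\eps))$ for large $s$. Applied at $s_1$, with $\eps^2/(1-\eps^2)$ in
place of $\eps$, it gives $u(s_1)=u(s)(1+O(\eps^2))$. The right side of \eqref{L} is at least
$(1-\eta)\mu-C_\eta\eps^2s^2u(s_0)^3$. So \eqref{U} and \eqref{L} yield
$$u(s)-u(s_2)=f(0)\,\eps s\,u(s)^2\big(1+O(\eta)+O_\eta(\eps)\big).$$
Dividing by $u(s)u(s_2)$, we obtain for all large $s$
$$\frac1{u(s_2)}-\frac1{u(s)}=f(0)(s_2-s)\big(1+O(\eta)+O_\eta(\eps)\big).$$
Sum this along geometric progressions of ratio $1+\eps$, then let $\eps\to0$ and $\eta\to0$.
This gives $su(s)\to1/f(0)=\kappa$, which is the first assertion of the theorem.

By \eqref{identity}, $\EE[\cR_n]\sim\kappa n/\log n$. With $m:=\lfloor n^{1-\eps}\rfloor$ we
have $\cR_n\le m+1+\sum_{m<k\le n}\ind_{B_k^m}$. Expand the $q$-th power of this sum. All but
$O(n^{q-\eps/2})$ terms have their indices at mutual distances at least $2mn^{\eps/2}$, and
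Lemma \ref{lemdec} applies to those. Thus
$$\limsup_{n\to\infty}\frac{\log n}n\|\cR_n\|_q\le\frac\kappa{1-\eps}.$$
Since $\eps$ is arbitrary, $(\log n)\cR_n/n\to\kappa$ in $L^2$. The sequence is bounded in
every $L^q$, so it converges in every $L^q$.\qed

\subsection{Proof of Proposition \ref{propMdM}}

Let $S_k$ be the height of $M$ at its $k$-th horizontal move, moves of length zero included.
Each step of $S$ is a sum of a geometric number of independent signs. So $S$ is a centered
random walk of variance $\sigma^2=(1-p)/p$, independent of $\xi$, and it satisfies our
assumptions with $\alpha=2$. For the associated RWRS we have exactly
$$M_n^{(1)}=Z_{\nu_n},\qquad\cR_n^{(1)}=\cR_{\nu_n},$$
where $\nu_n$, the number of horizontal moves up to time $n$, is binomial $(n,p)$.

Outside a negligible event, $|\nu_n-pn|\le n^{2/3}$. Then $|\cR_{\nu_n}-\cR_{\lfloor pn\rfloor}|$
is at most the range of $Z$ over a fixed interval of $O(n^{2/3})$ steps. Hence
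$\|\cR_n^{(1)}-\cR_{\lfloor pn\rfloor}\|_q=O(n^{2\delta/3})$, by Lemma \ref{lemmom} if
$\beta>1$ and trivially if $\beta=1$. For $\beta>1$, scaling shows that $\Delta$ has the law of
$\sigma^{1/\beta-1}\Delta^{(0)}$, and $p^\delta\sigma^{1/\beta-1}=K_p$. The assertions on
$\cR_n^{(1)}$ now follow from Theorems \ref{thm1} and \ref{thm2}.

Since $M^{(1)}$ has stationary increments under $\PP$, identity \eqref{identity} holds for it.
The monotone density theorem then gives the survival probabilities. The formula for $\beta=2$
follows from Theorem \ref{thm1}(i) and the symmetry of $\Delta^{(0)}$.\qed

\end{document}
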